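\documentclass{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\Riesz}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Singular potentials and measure data for fractional Laplacians:\\ a short proof of the solvability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
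\maketitle

\begin{abstract}
Let $L$ be the Laplacian or a fractional Laplacian on a bounded domain, and let $V\ge0$ have finitely many singular points. A theorem of G\'omez-Castro and V\'azquez says that $Lu+Vu=\mu$ is solvable exactly when the measure $\mu$ does not charge the set $Z$ of points that cannot carry a Dirac mass, and that $Z$ is the common zero set of the solutions with bounded data. We give a short, self-contained proof. It rests on Chebyshev's inequality and an integration with respect to the pole, and uses no compactness, defect measures or probability.

Two points of the original statement have to be corrected, as we show by counterexamples. The integral test for $x\notin Z$ becomes necessary only after a set thin at $x$ is removed from the domain of integration. Also, the abstract hypotheses on the Green operator are not sufficient. We add a weak maximum principle, which all the operators named above satisfy.
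\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and outline of results}

This note concerns the problem
\begin{equation}\tag{P$_V$}\label{eq:P}
\begin{dcases}
Lu+Vu=\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega\ (\text{or in }\Omega^c),
\end{dcases}
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^n$, $n\ge3$. The operator $L$ has order $2s$, $0<s\le1$, and $\mu$ belongs to the space $\cM(\Omega)$ of finite signed Borel measures. The potential $V:\Omega\to[0,\infty]$ is measurable, and there is a finite set $S\subset\Omega$ such that
\begin{equation}\tag{V1}\label{V1}
V\text{ is essentially bounded outside every neighbourhood of }S.
\end{equation}

A strong singularity of $V$ may prevent existence. Orsina and Ponce \cite{OP} found the admissible nonnegative measures for $L=-\Delta$ and arbitrary Borel $V\ge0$. G\'omez-Castro and V\'azquez \cite{GV} treated fractional operators and signed measures under \eqref{V1}. Later Klimsiak \cite{K1,K2} covered self-adjoint Dirichlet operators and smooth measures as potentials, by means of probabilistic potential theory. Our purpose is to give an elementary proof of the main result of \cite{GV}.

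\paragraph{Formulation through the Green operator.}
As in \cite{GV}, $L$ enters only through its inverse
\[
\Green(\mu)(x)=\int_\Omega \G(x,y)\,d\mu(y),
\]
subject to the hypotheses of Section~\ref{sec:hyp}. A function $f$ is identified with the measure $f\,dy$.

\begin{definition}
A function $u$ is a \emph{dual solution} of \eqref{eq:P} if $u,Vu\in L^1(\Omega)$ and $u=\Green(\mu-Vu)$ a.e. We write
\[
Z=\{x\in\Omega:\ \eqref{eq:P}\text{ has no dual solution for }\mu=\delta_x\}.
\]
\end{definition}

To describe $Z$ we use the Riesz potential $\Riesz h(x)=\int_\Omega|x-y|^{2s-n}h(y)\,dy$ and a version of the classical notion of thinness (see \cite{La}) that ignores null sets. No result about thin sets is assumed.

\begin{definition}\label{def:thin}
A measurable set $E\subset\Omega$ is \emph{thin} at $x$ if there is $0\le h\in L^1(\Omega)$ such that
\[
\Riesz h(x)<\infty\qquad\text{and}\qquad \lim_{r\to0}\ \essinf_{E\cap B_r(x)}\Riesz h=\infty .
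\]
The essential infimum over a null set is $\infty$, so the empty set is thin.
\end{definition}

\subsection{Outline of results}

Throughout, $V_k=V\wedge k$ for $k=1,2,\dots$

\begin{theorem}\label{thm:main}
Assume \eqref{G1}--\eqref{G5} and \eqref{V1}.
\begin{enumerate}[\rm a)]
\item We have $Z\subset S$. Problem \eqref{eq:P} has a dual solution if and only if $|\mu|(Z)=0$. The solution is unique, and we denote it by $\Green_V(\mu)$.

\item For every $\mu\in\cM(\Omega)$, the dual solutions $u_k$ for the potentials $V_k$ converge in $L^1(\Omega)$ to a function $u=\widetilde\Green_V(\mu)$. This is the dual solution for the reduced measure
\[
\mu_r=\mu-\sum_{x\in Z}\mu(\{x\})\delta_x ,
\]
and $V_ku_k\rightharpoonup Vu+\mu-\mu_r$ against bounded continuous functions.

\item Let $g_x=\widetilde\Green_V(\delta_x)$. If $f\in L^\infty(\Omega)$, every $x\in\Omega$ is a Lebesgue point of $\Green_V(f)$, with value
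\[
\Green_V(f)(x)=\int_\Omega g_xf .
\]

\item For $x\in\Omega$ the following are equivalent:
\begin{enumerate}[\rm i)]
\item $x\notin Z$;
\item $g_x\ne0$ in $L^1(\Omega)$;
\item $\Green_V(f)(x)\neq0$ for some $f\in L^\infty(\Omega)$;
\item $\Green_V(1)(x)>0$;
\item there are a ball $B_\rho(x)\Subset\Omega$ and a set $E$, thin at $x$, such that
\begin{equation}\tag{T}\label{eq:T}
\int_{B_\rho(x)\setminus E}\frac{V(y)}{|x-y|^{n-2s}}\,dy<\infty .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\paragraph{Relation to the original statement.}
Parts a), b) and the equivalence of i)--iv) give the conclusions of Theorems 8.1--8.3 and 10.1 of \cite{GV}; we use the numbering of the arXiv version. We depart from that paper in two places, where the printed statement is false.

First, \cite[Theorem 10.2]{GV} asserts that $x\notin Z$ is equivalent to \eqref{eq:T} with $E=\emptyset$. (The exponent $n+2s$ in the abstract and introduction of \cite{GV} is a misprint for $n-2s$.) This condition is sufficient. It is also necessary for radially nonincreasing potentials and for powers (Corollary~\ref{cor:regular}), but not under \eqref{V1} alone (Section~\ref{sec:ex1}).

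Second, only \eqref{G1}--\eqref{G4} are assumed in \cite{GV}, and in that generality part a) fails (Section~\ref{sec:ex2}). The additional hypothesis \eqref{G5} is the weak maximum principle for $L+\lambda$, with $\lambda>0$ constant. We check it in Section~\ref{sec:examples} for all the examples of \cite{GV}.

\paragraph{The method.}
The approximate solutions $u_k$ with datum $\delta_x$ satisfy $\int V_ku_k\,p\le p(x)$ for every Green potential $p$ of a nonnegative function. Hence $V_ku_k$ has little mass where $p$ is large. Under \eqref{eq:T} we can choose $p$ so that dominated convergence applies on the rest of $\Omega$, and this solves the problem for $\delta_x$. Integrating in $x$ solves it for general measures (Section~\ref{sec:existence}). Conversely, if $w=\Green_V(1)$ is positive at $x$, then \eqref{eq:T} holds with $E=\{w<w(x)/2\}$ (Section~\ref{sec:Z}). A single cycle of implications thus gives both descriptions of $Z$, and the reduced measure follows by linearity.

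\paragraph{Comments.}
The proof in \cite{GV} develops $L^p$ and Dunford--Pettis estimates, extracts a weak limit of $V_ku_k$ with unknown atoms, and identifies the atoms with the help of a local scaling analysis. Separate arguments then describe $Z$. None of these steps is needed here. The papers \cite{OP,K1} allow much more general potentials and use more machinery: Perron's method with orthogonality and comparison principles in the first, a Hunt process and its additive functionals in the second. We need only the contraction principle, the norm of a function of a self-adjoint operator, and basic measure theory.

Several ingredients are borrowed. Truncation of $V$, and the fact that any solution is the limit of the truncated ones, appear in \cite{OP,GV}. Solutions by transposition go back to Stampacchia \cite{St} and, for singular potentials, to Malusa and Orsina \cite{MO}. Reduced measures come from \cite{BMP}. V\'eron and Yarur \cite{VY} represent the limit of the truncations by a limit kernel in the case of boundary data. Condition \eqref{eq:T} is not new either. Stated with fine neighbourhoods, it is the criterion of Klimsiak \cite{K1,K2}, who traces it to \cite{BDM,Sturm}; our first correction is therefore implicit in his work. The summation of potentials in Lemma~\ref{lem:fine} is a classical device of potential theory. What we contribute is the short route through these ideas, and the two explicit counterexamples.

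\subsection{Hypotheses on $\Green$}\label{sec:hyp}

The kernel $\G$ is Borel measurable. With $d(x)=\operatorname{dist}(x,\partial\Omega)$ and some $0<\gamma\le1$, the hypotheses of \cite{GV} are
\begin{gather}
\G(x,y)=\G(y,x),\tag{G1}\label{G1}\\
\G(x,y)\asymp|x-y|^{2s-n}\Big(\frac{d(x)d(y)}{|x-y|^2}\wedge1\Big)^\gamma,\tag{G2}\label{G2}\\
\int_\Omega f\,\Green(f)\ge0\quad\text{for all }f\in L^2(\Omega),\tag{G3}\label{G3}\\
\Green:L^\infty(\Omega)\to\cC(\overline\Omega).\tag{G4}\label{G4}
\end{gather}
Thus $\theta=\Green(1)$ is bounded, continuous and positive in $\Omega$. Since $\Green(f)^2\le\theta\,\Green(f^2)$, the operator $\Green$ is bounded on $L^2(\Omega)$. It is self-adjoint and nonnegative, so $R_\lambda=(I+\lambda\Green)^{-1}\Green$, which represents $(L+\lambda)^{-1}$, is defined on $L^2(\Omega)$ for $\lambda>0$. We also assume
\begin{equation}\tag{G5}\label{G5}
R_\lambda f\ge0\quad\text{whenever }\lambda>0\text{ and }0\le f\in L^2(\Omega).
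\end{equation}

We record two consequences. By Fubini's theorem, $\Green(\mu)\in L^1(\Omega)$ and $\int\psi\,\Green(\mu)=\int\Green(\psi)\,d\mu$ for bounded $\psi$. Hence $u$ is a dual solution if and only if $u,Vu\in L^1(\Omega)$ and
\begin{equation}\label{eq:weak}
\int_\Omega u\,\big(\psi+V\Green(\psi)\big)=\int_\Omega\Green(\psi)\,d\mu\qquad\text{for all }\psi\in L^\infty(\Omega).
\end{equation}
Next, let $0\le h\in L^1(\Omega)$ and $a\in\Omega$. By \eqref{G2},
\begin{equation}\label{eq:compare}
\Green(h)\le C_0\,\Riesz h\ \text{ in }\Omega,\qquad \Riesz h\le C_{a,h}\big(1+\Green(h)\big)\ \text{ in a neighbourhood of }a.
\end{equation}
For the second inequality, split $h$ into its parts inside and outside a small ball centred at $a$.

\subsection{The usual operators}\label{sec:examples}

The examples of \cite[Section 1.3]{GV} are the Dirichlet Laplacian and the restricted, spectral and censored fractional Laplacians; references for \eqref{G1}--\eqref{G4} are given there. In each case $L$ is the operator of a closed nonnegative form $\cE$ such that $\cE(|v|,|v|)\le\cE(v,v)$. This is clear for the Dirichlet integral, and for the Gagliardo forms of the restricted and censored operators. For the spectral one it follows from the positivity of the Dirichlet heat kernel and the formula
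\[
\cE(v,v)=c_s\int_0^\infty\langle v-e^{t\Delta}v,v\rangle\,t^{-1-s}\,dt .
\]
The inequality says that $v_\pm$ lie in the form domain and $\cE(v_+,v_-)\le0$. Testing $Lv+\lambda v=f\ge0$ with $v_-$ gives $\lambda\|v_-\|_2^2\le0$. This is the standard Beurling--Deny argument, and it proves \eqref{G5}.

\section{Theory for the truncated potentials}\label{sec:truncated}

\subsection{Bounded data. A contraction}

\begin{lemma}\label{lem:Tk}
For $f\in L^\infty(\Omega)$ the equation $v=\Green(f-V_kv)$ has a unique bounded solution $T_kf$. The map $T_k:L^\infty(\Omega)\to\cC(\overline\Omega)$ is linear, and if $f\ge0$ then
\[
0\le T_{k+1}f\le T_kf\le\Green(f)\quad\text{everywhere in }\Omega.
\]
\end{lemma}

\begin{proof}
In $L^2(\Omega)$ the equation is equivalent to
\[
v=R_k\big(f+(k-V_k)v\big).
\]
The right-hand side is a contraction in $v$, because $0\le k-V_k\le k$ and $\|kR_k\|\le k\|\Green\|/(1+k\|\Green\|)<1$. So there is a unique solution in $L^2(\Omega)$, and it is linear in $f$. If $f\ge0$, iteration from $0$ and \eqref{G5} give $v\ge0$, and then $v\le\Green(f)$. By linearity $v$ is bounded for every bounded $f$. By \eqref{G4}, $T_kf:=\Green(f-V_kv)$ is a continuous representative. Finally, uniqueness gives
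\[
T_{k+1}f=T_kf-T_k\big((V_{k+1}-V_k)T_{k+1}f\big),
\]
which is at most $T_kf$ when $f\ge0$.
\end{proof}

\subsection{Measure data. Transposition}

\begin{lemma}\label{lem:Gk}
For $\mu\in\cM(\Omega)$ there is $\Green_k(\mu)\in L^1(\Omega)$ such that
\begin{equation}\label{eq:transpose}
\int_\Omega f\,\Green_k(\mu)=\int_\Omega T_kf\,d\mu\qquad\text{for all }f\in L^\infty(\Omega).
\end{equation}
It is a dual solution for the potential $V_k$. If $\mu\ge0$, then $0\le\Green_{k+1}(\mu)\le\Green_k(\mu)\le\Green(\mu)$.
\end{lemma}

\begin{proof}
We may assume $\mu\ge0$. The additive set function $A\mapsto\int T_k\one_A\,d\mu$ lies between $0$ and $\int_A\Green(\mu)$. It is therefore a measure with a density between $0$ and $\Green(\mu)$. This gives \eqref{eq:transpose} for simple $f$, and by uniform approximation for all $f$. Monotonicity in $k$ is inherited from $T_k$. Since $T_k(\psi+V_k\Green(\psi))=\Green(\psi)$ by uniqueness, the choice $f=\psi+V_k\Green(\psi)$ gives \eqref{eq:weak} for $V_k$.
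\end{proof}

By monotone convergence for $\mu_+$ and $\mu_-$, the limit $\widetilde\Green_V(\mu)=\lim_k\Green_k(\mu)$ exists a.e.\ and in $L^1(\Omega)$. It is linear in $\mu$. Put $g_x=\widetilde\Green_V(\delta_x)\ge0$. Taking $\mu=\delta_x$ in \eqref{eq:transpose} we obtain
\begin{equation}\label{eq:pointwise}
\lim_{k\to\infty}T_kf(x)=\int_\Omega g_xf\qquad\text{for all }x\in\Omega,\ f\in L^\infty(\Omega).
\end{equation}
Consequently, for every $\mu\ge0$ and every measurable $F\ge0$,
\begin{equation}\label{eq:super}
\int_\Omega F\,\widetilde\Green_V(\mu)=\int_\Omega\Big(\int_\Omega F g_x\Big)\,d\mu(x).
\end{equation}
For bounded $F$ this is the limit of \eqref{eq:transpose}, and monotone convergence gives the general case.

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
If \eqref{eq:P} has a dual solution $u$, then $u=\widetilde\Green_V(\mu)$. Likewise, $\Green_k(\mu)$ is the only dual solution for $V_k$. In particular $\Green_k(f)=T_kf$ a.e.\ for bounded $f$.
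\end{lemma}

\begin{proof}
Let $f$ be bounded and take $\psi=f-V_kT_kf$ in \eqref{eq:weak}. Since $\Green(\psi)=T_kf$,
\[
\int_\Omega uf+\int_\Omega(V-V_k)\,u\,T_kf=\int_\Omega f\,\Green_k(\mu).
\]
The second integral tends to $0$, because $Vu\in L^1(\Omega)$ and $|T_kf|\le\|f\|_\infty\theta$. For a solution with potential $V_k$ that integral is absent.
\end{proof}

\section{Existence for singular potentials}\label{sec:existence}

\subsection{The case $\mu=\delta_x$}

\begin{proposition}\label{prop:dirac}
Let $x\in\Omega$ and $u_k=\Green_k(\delta_x)$.
\begin{enumerate}[\rm i)]
\item $V_ku_k\to Vg_x$ in $L^1(\Omega\setminus B_r(x))$ for every $r>0$.
\item If \eqref{eq:T} holds with $E$ thin at $x$, then $V_ku_k\to Vg_x$ in $L^1(\Omega)$ and $x\notin Z$.
\end{enumerate}
In particular, $Z\subset S$.
\end{proposition}

\begin{proof}
In case i) let $A=\Omega\setminus B_r(x)$ and $h=0$. In case ii) let $A=\Omega$ and take $h$ from Definition~\ref{def:thin}. Put
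\[
H(y)=h(y)+\sum_{a\in S\setminus\{x\}}|y-a|^{-2s},\qquad p=\Green(H).
\]
Then $H\in L^1(\Omega)$ and $p(x)<\infty$. Use $\psi=H\wedge m$ in \eqref{eq:weak} for $u_k$, drop the term $\int u_k\psi\ge0$, and let $m\to\infty$. This gives $\int V_ku_k\,p\le p(x)$. By Chebyshev's inequality and Fatou's lemma, for $t>0$,
\begin{equation}\label{eq:cheb}
\int_{\{p>t\}}V_ku_k\le\frac{p(x)}t,\qquad\int_{\{p>t\}}Vg_x\le\frac{p(x)}t .
\end{equation}

For $a\in S\setminus\{x\}$, Fatou's lemma gives $\liminf_{z\to a}\Riesz H(z)\ge\int_\Omega|y-a|^{-n}dy=\infty$. By \eqref{eq:compare}, the set $\{p\le t\}$ misses a neighbourhood of each such $a$. In case ii) it also misses almost all of $E$ near $x$, by \eqref{eq:compare} and the choice of $h$. Hence $V\G(\cdot,x)$ is integrable on $A\cap\{p\le t\}$, by \eqref{V1} and, in case ii), \eqref{eq:T}. This function dominates $V_ku_k$, which tends to $Vg_x$ a.e. Together with \eqref{eq:cheb}, dominated convergence yields
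\[
\limsup_{k\to\infty}\int_A|V_ku_k-Vg_x|\le\frac{2p(x)}t .
\]
Letting $t\to\infty$ proves both convergence statements. In case ii) we can pass to the limit in \eqref{eq:weak}, so $g_x$ is a dual solution for $\delta_x$. If $x\notin S$, then \eqref{eq:T} holds with $E=\emptyset$.
\end{proof}

\subsection{Measures that do not charge $Z$}

\begin{proposition}\label{prop:super}
If $|\mu|(Z)=0$, then $u=\widetilde\Green_V(\mu)$ is a dual solution of \eqref{eq:P}.
\end{proposition}

\begin{proof}
We may assume $\mu\ge0$. Apply \eqref{eq:super} to $F=\psi+V\Green(\psi)$ with $0\le\psi\in L^\infty(\Omega)$. For $x\notin Z$ the function $g_x$ is the dual solution for $\delta_x$, by Lemma~\ref{lem:unique}, so the inner integral equals $\Green(\psi)(x)$. We obtain \eqref{eq:weak} for $\psi\ge0$. The case $\psi=1$ shows that $Vu\theta\in L^1(\Omega)$. Since $\theta$ has a positive lower bound near $S$ and $V$ is bounded elsewhere, $Vu\in L^1(\Omega)$. By linearity, \eqref{eq:weak} holds for all bounded $\psi$.
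\end{proof}

\section{Characterization of $Z$. Universal zeros and reduced measures}\label{sec:Z}

\subsection{Pointwise behaviour for bounded data}

\begin{lemma}\label{lem:fine}
Let $0\le f\in L^\infty(\Omega)$ and $w(x)=\int_\Omega g_xf$. Then $w$ is the dual solution for $f$. For every $x\in\Omega$ and $\ee>0$ we have $\Riesz(Vw)(x)<\infty$, and the set $E=\{w<w(x)-\ee\}$ is thin at $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:pointwise}, the continuous functions $w_k=T_kf$ decrease to $w$ everywhere. Thus $w=\widetilde\Green_V(f)$ a.e., and this is a dual solution by Proposition~\ref{prop:super}, as $Z$ is finite. Moreover
\[
\Green(V_kw)(x)\le\Green(V_kw_k)(x)\le\Green(f)(x).
\]
Letting $k\to\infty$ and using \eqref{eq:compare}, we find $\Riesz(Vw)(x)<\infty$.

Put $h_k=(V-V_k)w$. By dominated convergence $\Riesz h_k(x)\to0$. Subtracting the equations for $w_k$ and $w$ gives
\[
w_k-w=\Green(Vw-V_kw_k)\le\Green(h_k)\le C_0\,\Riesz h_k\qquad\text{a.e.}
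\]
In a neighbourhood of $x$, which depends on $k$, we have $w_k>w(x)-\ee/2$. In that neighbourhood $\Riesz h_k\ge\ee/(2C_0)$ a.e.\ on $E$. Choose $k_j$ with $\Riesz h_{k_j}(x)\le2^{-j}$ and let $h=\sum_{j\ge1}h_{k_j}$. Then $\Riesz h(x)\le1$, which implies $h\in L^1(\Omega)$. For every $J$ we have $\Riesz h\ge J\ee/(2C_0)$ a.e.\ on $E$ near $x$. So $E$ is thin at $x$.
\end{proof}

\begin{lemma}\label{lem:density}
If $E$ is thin at $x$, then $|E\cap B_r(x)|=o(r^n)$ as $r\to0$.
\end{lemma}

\begin{proof}
We have $\int_{B_r(x)}|y-z|^{2s-n}dy\le Cr^n|x-z|^{2s-n}$ for all $z$. Indeed, if $|x-z|\ge2r$ then $|y-z|\ge|x-z|/2$, and otherwise the integral is at most $Cr^{2s}$. Therefore
\[
|E\cap B_r(x)|\,\essinf_{E\cap B_r(x)}\Riesz h\le\int_{B_r(x)}\Riesz h\le Cr^n\,\Riesz h(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Part c).} We may assume $f\ge0$. The function $w$ of Lemma~\ref{lem:fine} is bounded, and it is upper semicontinuous as a decreasing limit of continuous functions. By Lemmas~\ref{lem:fine} and \ref{lem:density}, the set $\{|w-w(x)|>\ee\}$ has density zero at $x$ for each $\ee>0$. So $x$ is a Lebesgue point, with value $w(x)$.

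\medskip\noindent
\textbf{Part d).} If $x\notin Z$, then $g_x$ is the dual solution for $\delta_x$ by Lemma~\ref{lem:unique}. The zero function is not such a solution, so i) implies ii). Since $g_x\ge0$, part c) shows that ii), iii) and iv) are equivalent. Assume iv), and let $w=\Green_V(1)$ and $E=\{w<w(x)/2\}$. By Lemma~\ref{lem:fine}, $E$ is thin at $x$ and
\[
\int_{\Omega\setminus E}\frac{V(y)}{|x-y|^{n-2s}}\,dy\le\frac2{w(x)}\,\Riesz(Vw)(x)<\infty .
\]
This is v). Finally, v) implies i) by Proposition~\ref{prop:dirac}.

\medskip\noindent
\textbf{Part a).} Only the necessity of $|\mu|(Z)=0$ remains. Since $g_x=0$ for $x\in Z$, linearity and Proposition~\ref{prop:super} give
\begin{equation}\label{eq:reduced}
\widetilde\Green_V(\mu)=\widetilde\Green_V(\mu_r)=\Green_V(\mu_r)\qquad\text{for all }\mu\in\cM(\Omega).
\end{equation}
By Lemma~\ref{lem:unique}, a dual solution for $\mu$ is therefore also one for $\mu_r$. Subtracting the equations, we get $\sum_{x\in Z}\mu(\{x\})\G(\cdot,x)=0$ a.e. At each $x\in Z$ the function $\G(\cdot,x)$ tends to infinity while the others stay bounded. Hence all the coefficients vanish.

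\medskip\noindent
\textbf{Part b).} The limit $u$ is identified in \eqref{eq:reduced}. For the convergence of $V_ku_k$ it suffices, by linearity, to consider two cases: $\mu\ge0$ with $\mu(Z)=0$, and $\mu=\delta_x$ with $x\in Z$. In both, \eqref{eq:weak} with $\psi=1$ gives
\[
\int_\Omega V_ku_k\theta\longrightarrow\int_\Omega\theta\,d\mu-\int_\Omega u .
\]
In the first case the limit is $\int Vu\theta$. As $0\le V_ku_k\to Vu$ a.e., Scheff\'e's lemma gives $V_ku_k\theta\to Vu\theta$ in $L^1(\Omega)$. The weight $\theta$ can be dropped near $S$, and elsewhere $V$ is bounded, so $V_ku_k\to Vu$ in $L^1(\Omega)$. In the second case the limit is $\theta(x)$, while $V_ku_k\to0$ in $L^1$ outside every ball centred at $x$, by Proposition~\ref{prop:dirac}. Since $\theta$ is continuous and positive at $x$, it follows that $V_ku_k\rightharpoonup\delta_x$. \qed

\subsection{Potentials for which no thin set is needed}

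\begin{corollary}\label{cor:regular}
In the setting of Theorem~\ref{thm:main}, suppose that for some $C,r_0>0$
\[
V(y)\le C\,V(z)\qquad\text{whenever }\ 0<\tfrac12|y-x|\le|z-x|\le|y-x|<r_0 .
\]
Then $x\notin Z$ if and only if $V(y)|x-y|^{2s-n}$ is integrable near $x$.
\end{corollary}

\begin{proof}
Sufficiency is the case $E=\emptyset$ of \eqref{eq:T}. Conversely, let $x=0\notin Z$ and take $E$ as in \eqref{eq:T}. By Lemma~\ref{lem:density}, the set $A_y=\{z:|y|/2\le|z|\le|y|\}\setminus E$ has measure at least $c|y|^n$ for small $y\neq0$. Averaging over it, we get
\[
V(y)|y|^{2s-n}\le C|y|^{-n}\int_{A_y}V(z)|z|^{2s-n}\,dz .
\]
Integrate in $y$ over a small ball. Since $\int_{|z|\le|y|\le2|z|}|y|^{-n}dy$ does not depend on $z$, the result is finite by \eqref{eq:T}.
\end{proof}

For instance, if $V(y)\asymp|y-x|^{-\beta}$ near $x$, then $x\in Z$ exactly when $\beta\ge2s$.

\section{Two counterexamples}

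This section is not used in the proof of Theorem~\ref{thm:main}; it justifies the two changes in the statement. Assume $0\in\Omega$. Let $D_j$ be the open ball with centre $2^{-j}e_1$ and radius $4^{-j}$, for $j\ge j_0$. We take $j_0\ge2$ so large that these disjoint balls lie in a compact subset of $\Omega$.

\subsection{The thin set cannot be omitted}\label{sec:ex1}

\begin{proposition}
Let $E=\bigcup_jD_j$ and $V(y)=|y|^{-n-2s}\one_E(y)$. Then \eqref{V1} holds with $S=\{0\}$, and $V(y)|y|^{2s-n}$ is not integrable near $0$. Nevertheless $Z=\emptyset$ for every operator satisfying \eqref{G1}--\eqref{G5}.
\end{proposition}

\begin{proof}
Condition \eqref{V1} is clear. On $D_j$ we have $|y|\asymp2^{-j}$, so $\int_{D_j}V(y)|y|^{2s-n}dy\asymp4^{-nj}2^{2nj}=1$, and the integral diverges. Let $h=\sum_jj\,4^{2sj}\one_{D_j}$. Then
\[
\Riesz h\ge cj\ \text{ on }D_j,\qquad \Riesz h(0)\le C\sum_jj\,2^{-(n-2s)j}<\infty .
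\]
So $E$ is thin at $0$. Since $V=0$ outside $E$, condition \eqref{eq:T} holds.
\end{proof}

In this example $w=\Green_V(1)$ satisfies $w(0)>0$ and $\Riesz(Vw)(0)<\infty$, so $w$ is discontinuous at $0$. The continuity of $w$ is asserted in \cite[Theorem 9.2]{GV}, and the proof of necessity in \cite[Theorem 10.2]{GV} depends on it. Theorem~\ref{thm:main}\,c) takes its place.

\subsection{Hypotheses (G1)--(G4) do not suffice}\label{sec:ex2}

\begin{proposition}
There are $\Green$ satisfying \eqref{G1}--\eqref{G4}, $V$ satisfying \eqref{V1}, and a nonzero measure carried by two points of $Z$ for which \eqref{eq:P} has a dual solution.
\end{proposition}

\begin{proof}
Let $\Omega$ be the unit ball, and let $\Green_0$ be the Green operator of $-\Delta$, with kernel $\G_0$. Choose $\eta_j\in\cC^\infty(\mathbb R^n)$ with $0\le\eta_j\le1$ and $\{\eta_j>0\}=D_j$, oscillating so fast that $\int|\nabla\eta_j|^2\ge j^2$. Put
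\[
\phi=\sum_j\frac{\eta_j}j,\qquad V=\sum_j|\Delta\eta_j|,\qquad\G(x,y)=\G_0(x,y)+\phi(x)\phi(y).
\]
The function $\phi\ge0$ is continuous with compact support in $\Omega$, so $\G_0\le\G\le C\G_0$. Thus \eqref{G1}--\eqref{G4} hold with $s=\gamma=1$, and \eqref{V1} holds with $S=\{0\}$.

Let $u$ be a dual solution for $\Green$ and $\mu$, and write $\nu=\mu-Vu$. Then $u=\Green_0(\nu)+c\phi$, where $c=\int\phi\,d\nu$. Multiply by $-\Delta\eta_j$ and integrate. Since $\Green_0(-\Delta\eta_j)=\eta_j$,
\[
|c|\,j\le\frac{|c|}j\int_\Omega|\nabla\eta_j|^2=\Big|\int_\Omega u\,\Delta\eta_j+\int_\Omega\eta_j\,d\nu\Big|\le\|Vu\|_1+|\nu|(\Omega)
\]
for all $j$, and so $c=0$. The dual solutions for $\Green$ are therefore exactly the dual solutions for $\Green_0$ that satisfy
\begin{equation}\label{eq:constraint}
\int_\Omega\phi\,Vu=\int_\Omega\phi\,d\mu .
\end{equation}

Let $x\in\Omega\setminus\supp\phi$. Then $x\ne0$, so there is a unique dual solution $g_x\ge0$ for $\Green_0$ and $\delta_x$. The number $m_x=\int\phi Vg_x$ is positive. Otherwise $Vg_x=0$, because $\phi>0$ wherever $V>0$; this would give $g_x=\G_0(\cdot,x)>0$ and then $V=0$ a.e. Hence \eqref{eq:constraint} fails, and $x$ belongs to the set $Z$ of $\Green$. But for two distinct such points $x,y$, the function $u=m_yg_x-m_xg_y$ satisfies \eqref{eq:constraint} with $\mu=m_y\delta_x-m_x\delta_y$.
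\end{proof}

Property \eqref{G5} is the case of constant potentials of the positivity asserted in \cite[Theorem 4.1]{GV}, on which the later sections of that paper rely. The example shows that it does not follow from \eqref{G1}--\eqref{G4}. The gap is the inequality $u_2\le u_3$ in Step~1a of that proof, which disregards the positive part in the definition of $u_2$.

\section{Extensions and open problems}

\begin{itemize}
\item The proof of Theorem~\ref{thm:main} uses $n\ge3$ only through $n>2s$. From \eqref{G2} it uses only the bound $0\le\G(x,y)\le C_0|x-y|^{2s-n}$ and the matching lower bound on compact subsets of $\Omega$. By part d), the set $Z$ depends on the operator only through $s$.

\item For $\mu\ge0$, the criterion $\mu(Z)=0$ remains valid for any measurable $V\ge0$ that is finite a.e.\ and bounded near $\partial\Omega$. Indeed, Section~\ref{sec:truncated} applies to such $V$. By Fatou's lemma, $u=\widetilde\Green_V(\mu)$ satisfies $u+\Green(Vu)\le\Green(\mu)$, so $Vu\theta$, and hence $Vu$, is integrable. By \eqref{eq:super},
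\[
\int_\Omega\big(\Green(\mu)-u-\Green(Vu)\big)=\int_\Omega e\,d\mu,\qquad\text{where }\ e(x)=\theta(x)-\int_\Omega g_x(1+V\theta)\ge0 .
\]
By Lemma~\ref{lem:unique}, a dual solution exists exactly when this integral vanishes. Taking Dirac masses shows that $Z=\{e>0\}$, and the claim follows. For $L=-\Delta$, with no restriction on the Borel function $V\ge0$, this is a theorem of \cite{OP}.

\item We do not know how far \eqref{G5} can be weakened in Theorem~\ref{thm:main}. By Section~\ref{sec:ex2}, the conclusion is not stable under positive rank-one perturbations of $\Green$.
\end{itemize}

\end{document}
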